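\documentclass[11pt]{article}

\usepackage{fullpage, amsmath, amssymb, amsthm}

\title{Optimal voting trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
  A voting tree is a knockout bracket, fixed in advance, in which each of
  $n$ candidates may be entered many times.  It selects a winner from every
  tournament on the candidates.  Iglesias, Ince, and Loh constructed voting
  trees whose winner always has out-degree at least about $\sqrt{2n}$.
  Fischer, Procaccia, and Samorodnitsky showed that no tree can guarantee
  more than a fraction $3/4+o(1)$ of the maximum out-degree $\Delta$.

  For every $n\ge2$ we construct a tree whose winner always has out-degree
  at least $\lfloor n/2\rfloor$ and at least $(3\Delta+1)/4$.  The first
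  bound is optimal for every $n$, and the second shows that $3/4$ is the
  optimal approximation ratio.  We also attain both bounds, up to $o(n)$,
  with trees of polylogarithmic depth.  The constructions rest on an
  explicit gate which yields a recursive description of all functions
  computable by voting trees, and shows that polynomial depth suffices for
  each of them.
\end{abstract}

\section{Introduction}

The outcomes of all two-candidate elections among $n$ candidates form a
tournament, with an edge from the winner of each election to the loser.  The
\emph{Copeland rule} selects a candidate of maximum out-degree.  Committees
and sports competitions often proceed differently, through a fixed schedule
of pairwise eliminations in which victories are never counted.  This paper
determines how well such a schedule can imitate the Copeland rule.

We use the terminology of Iglesias, Ince, and Loh \cite{IIL}.  Let
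$\mathcal T_n$ be the set of tournaments on $[n]$.  We write $u\to v$ if $u$
beats $v$, $\deg v$ for the out-degree of $v$, and $\Delta=\Delta(T)$ for the
maximum out-degree in $T$.  An \emph{agenda} is a function from
$\mathcal T_n$ to $[n]$.  A \emph{voting tree} $\Theta$ is a rooted tree in
which every internal node has two children and every leaf has a label in
$[n]$, with repetitions allowed.  Given $T$, each internal node receives the
winner of the match between the labels of its children, and $\Theta(T)$ is
the label which reaches the root.  (A candidate who meets itself advances.)
The \emph{performance guarantee} of $\Theta$ is the minimum of
$\deg\Theta(T)$ over $T\in\mathcal T_n$, and its \emph{approximation ratio}
is the minimum of $\deg\Theta(T)/\Delta(T)$.

Moulin \cite{Moulin} showed that voting trees cannot in general implement the
Copeland rule.  Fischer, Procaccia, and Samorodnitsky \cite{FPS} proved that
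the approximation ratio is at most $3/4+o(1)$, and obtained the ratio $1/2$
asymptotically, in expectation, with a randomly chosen tree.  For a single
tree, the ordinary balanced bracket guarantees out-degree
$\lfloor\log_2 n\rfloor$.  The main theorem of \cite{IIL} raises this to
$(\sqrt2+o(1))\sqrt n$.  Long and Wagner \cite{LW} later showed that deep
balanced trees with uniformly random labels do not give a linear guarantee.

A separate line of work asks which agendas are computable at all.  Building
on a conjecture of Srivastava and Trick \cite{ST}, Horan \cite{Horan12}
characterized them by a condition on pairs of tournaments.  His manuscript
\cite{Horan13} (see also \cite{BBH}) gives a sufficient condition in terms of
the decomposition of a tournament into modules.  That approach is
non-constructive, and uses the universal algebra of tournaments, for which see
Mar\'oti \cite{Maroti}.  As we recall it, \cite{Horan13} also derives an
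approximation ratio of about $2/3$; we have not been able to check this
against the manuscript.

Our first result gives the optimum for both measures, with one tree.

\begin{theorem}\label{thm:lower}
  For every $n\ge2$ there is a voting tree $\Omega_n$ such that, for all
  $T\in\mathcal T_n$,
  \[
    \deg\Omega_n(T)\ \ge\
    \max\left\{\frac{n-1}{2},\ \frac{3\Delta(T)+1}{4}\right\}.
  \]
  The best possible performance guarantee is exactly $\lfloor n/2\rfloor$,
  and the best possible approximation ratio is $3/4+\Theta(1/n)$.
\end{theorem}

The introduction of \cite{LW} interprets the result of \cite{FPS} as an upper
bound of $3n/8+o(n)$ on the performance guarantee.  That bound does not
follow, because the tournaments which force the ratio $3/4$ have maximum
out-degree about $2n/3$.

The proof depends on knowing what a voting tree can see of a tournament.  We
say \emph{strong} for strongly connected.  The \emph{top cycle} of $T$ is the
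strong component whose vertices beat all other vertices.  A \emph{module} is
a nonempty set $M$ such that each vertex outside $M$ beats either all of $M$
or none of it.

\begin{definition}\label{def:outline}
  Let $C$ be the top cycle of $T$.  If $|C|>1$, the \textbf{blocks} of $T$
  are the maximal proper modules of $T[C]$.  If $|C|=1$, the only block is
  $C$.  The \textbf{parts} of $T$ are the blocks, together with the
  complement of $C$ if it is nonempty.  The \textbf{outline} of $T$ consists
  of its parts and the directions of all edges between different parts.
\end{definition}

\begin{theorem}\label{thm:char}
  Let $n\ge2$.  An agenda $A$ is computed by a voting tree using all $n$
  labels if and only if, for each outline $O$, there is a voting tree
  $\Theta_O$ with all its labels in one block of $O$, such that
  $A(T)=\Theta_O(T)$ for every $T$ with outline $O$.  Moreover, every agenda
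  computed by a voting tree is computed by one of depth $O(n^5)$.
\end{theorem}

Blocks have fewer than $n$ vertices, so this is a recursive description of
all computable agendas.  Its qualitative content is close to Horan's
theorems, and the mere existence of a tree with guarantee
$\lfloor n/2\rfloor$ needs only an averaging argument beyond a result of that
kind.  Our main contributions are the sharp ratio $3/4$, the explicit
construction, and the bounds on depth.  The proofs do not use Horan's
results.

The trees in \cite{IIL} have $2^{\Theta(n\log n)}$ leaves.  Our last result
shows that much smaller trees are already asymptotically optimal.

\begin{theorem}\label{thm:shallow}
  For every $n\ge2$ and $0<\varepsilon\le1$ there is a voting tree $\Gamma_n$
  of depth $O(\log^7n+\varepsilon^{-1}\log^2n)$ such that, for all
  $T\in\mathcal T_n$,
  \[
    \deg\Gamma_n(T)\ \ge\
    \max\left\{\frac{n-1}{2},\ \frac{3\Delta(T)+1}{4}\right\}-\varepsilon n.
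  \]
\end{theorem}

All implied constants are absolute.  Taking $\varepsilon=(\log_2n)^{-5}$ gives
guarantee $(1/2-o(1))n$ and ratio $3/4-o(1)$ with $2^{O(\log^7n)}$ leaves.
Taking $\varepsilon=1/(5n)$ gives the exact bound of Theorem~\ref{thm:lower}
in depth $O(n\log^2n)$, because out-degrees are integers.

\section{Lower bound}

In this section we deduce Theorem~\ref{thm:lower} from
Theorem~\ref{thm:char}, which is proved in Section~\ref{sec:circuits}.  We
first record a standard fact about modules.  For sets of vertices, $X\to Y$
means that every member of $X$ beats every member of $Y$.

\begin{lemma}\label{lem:blocks}
  The parts of a tournament partition its vertices, and any two parts $P,P'$
  satisfy $P\to P'$ or $P'\to P$.  In the resulting tournament on the parts,
  the blocks form the top cycle.
\end{lemma}

\begin{proof}
  We may assume that $|C|>1$.  Singletons are modules, so the blocks cover
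  $C$.  Suppose that distinct blocks $M,M'$ intersect.  Their union is a
  module, and hence equals $C$.  Fix $y\in M'\setminus M$.  All edges between
  $y$ and $M\setminus M'$ have the same direction, and each vertex of
  $M\setminus M'$ relates to all of $M'$ as it does to $y$.  So all edges
  between $M'$ and $C\setminus M'$ have the same direction, which is
  impossible since $C$ is strong.  Thus the parts are disjoint modules of
  $T$, and the remaining claims follow.
\end{proof}

By Theorem~\ref{thm:char}, a tree may inspect the outline, choose a block,
and continue inside that block.  The next lemma says which block to choose.
The error term $\tau$ will be needed only in Section~\ref{sec:shallow}.

\begin{lemma}\label{lem:choice}
  Let $\tau\ge0$, and let the $n$ vertices of a tournament be partitioned
  into classes.  Suppose that for each class $P$ with $|P|>n/3$, the
  complement of $P$ is partitioned into three unions of classes $X,Y,Z$ with
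  \[
    X\ne\emptyset,\qquad X\to P\to Y,\qquad |Z|\le\tau.
  \]
  Let $s(v)$ be the size of the class of $v$, let $e(v)$ be the number of
  vertices outside this class which $v$ beats, and put
  \[
    L(v)=e(v)+s(v)/2,\qquad U(v)=e(v)+s(v).
  \]
  Then some vertex $v$ satisfies $L(v)\ge n/2-\tau$, and also
  $L(v)\ge\frac34U(u)-\tau$ for every $u$ outside the class of $v$.
\end{lemma}

\begin{proof}
  Let $W$ be a nonempty union of classes.  The number of edges of $W$ which
  join different classes is $\frac12|W|^2-\frac12\sum_{u\in W}s(u)$.  Hence
  some $u\in W$ has $L(u)\ge|W|/2$, even if only its victories inside $W$ are
  counted.  In particular, $\max L\ge n/2$.

  Let $\mu=\max U$.  If $\max L\ge3\mu/4$, then a vertex maximizing $L$ has
  the required properties.  So assume that $L(u)<3\mu/4$ for all $u$, which
  implies $\mu>2n/3$.  Take $v$ with $U(v)=\mu$, and let $P$ be its class.
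  Then
  \[
    |P|=2(\mu-L(v))>\mu/2>n/3,
  \]
  so the sets $X,Y,Z$ are available.  Exactly $n-\mu$ vertices outside $P$
  beat $v$, and therefore $n-\mu-\tau\le|X|\le n-\mu$.  Taking $W=X$ above,
  we find $u\in X$ with $L(u)\ge|X|/2+|P|$.  It follows that
  $|P|<5\mu/4-n/2+\tau/2$, and so
  \begin{equation}\label{eq:L}
    L(v)=\mu-\frac{|P|}{2}
    >\frac{3\mu}{8}+\frac n4-\frac\tau4>\frac n2-\frac\tau4.
  \end{equation}

  Now let $u\notin P$.  If $u\in X\cup Z$, then $s(u)\le n-\mu+\tau$, whence
  \[
    U(u)=L(u)+\frac{s(u)}2<\frac\mu4+\frac n2+\frac\tau2.
  \]
  If $u\in Y$, the same bound holds, since $U(u)\le n-|P|<2n/3<\mu/4+n/2$.
  Using $\mu>2n/3$ and \eqref{eq:L}, we conclude that
  \[
    \frac34U(u)<\frac{3\mu}{16}+\frac{3n}8+\frac{3\tau}8
    <\frac{3\mu}8+\frac n4+\frac{3\tau}8<L(v)+\tau. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Let $\Omega_1$ be a single leaf, and proceed by induction.  For each
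  outline $O$ we choose a block $P$.  If the top cycle $C$ is a single
  vertex, take $P=C$.  Otherwise, apply Lemma~\ref{lem:choice} with $\tau=0$
  to $T[C]$, partitioned into blocks, and let $P$ be the block of the
  resulting vertex $v$.  The functions $L$ and $U$ depend only on $O$, so we
  can make this choice from $O$ alone.  Let $\Theta_O$ be $\Omega_{|P|}$,
  relabeled by $P$, and let $\Omega_n$ be the tree given by
  Theorem~\ref{thm:char}.

  If $|C|=1$, the winner $y$ has out-degree $n-1$, and we are done.
  Otherwise, put $r=n-|C|$.  The winner beats at least $(|P|-1)/2$ members of
  $P$, so
  \[
    \deg y\ge r+L(v)-\tfrac12\ge r+\tfrac12(|C|-1)\ge\tfrac12(n-1).
  \]
  Let $u$ have out-degree $\Delta$; necessarily $u\in C$.  If $u\notin P$,
  then $\Delta+1\le r+U(u)$, and
  \[
    \deg y\ge r+\tfrac34U(u)-\tfrac12\ge\tfrac14(3\Delta+1).
  \]
  If $u\in P$ and $|P|\ge2$, then $\Delta=r+e(v)+\Delta(T[P])$, and induction
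  gives
  \[
    \deg y\ge r+e(v)+\tfrac14\bigl(3\Delta(T[P])+1\bigr)
    \ge\tfrac14(3\Delta+1).
  \]
  If $P=\{u\}$, then $\deg y=\Delta\ge(3\Delta+1)/4$.  This proves the
  inequality.  In particular, $\Omega_n$ has guarantee at least
  $\lfloor n/2\rfloor$ and ratio at least $3/4+1/(4n)$.

  No tree has a larger guarantee, since there are tournaments with
  $\Delta=\lfloor n/2\rfloor$.  For the ratio, we recall the argument of
  \cite{FPS}.  Split $[n]$ into nearly equal sets with
  $V_1\to V_2\to V_3\to V_1$.  For any tree, the set containing the winner
  does not depend on the edges inside the three sets.  Make that set as
  nearly regular as possible, and make the other two transitive.  The winner
  then has out-degree $n/2+O(1)$, while $\Delta=2n/3+O(1)$.
\end{proof}

\section{Selection circuits}\label{sec:circuits}

We write $xy$ for the winner of the match between $x$ and $y$, and use the
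same notation for joining two trees at a new root.  Products are read from
left to right, so $xyz=(xy)z$, except that $\prod$ denotes a balanced tree.
A \emph{gate} is a voting tree whose leaves are labeled by variables.  Its
input is a list $\mathbf x=(x_1,\dots,x_m)$ of vertices of a tournament,
which need not be distinct.

The top cycle, blocks, and parts of a list are those of the subtournament
spanned by its entries.  The outline of the list records, for each pair of
indices $i,j$, whether $x_i$ and $x_j$ are in the same part, and if they are
not, which one wins.  There are at most $3^{\binom m2}\le2^{m^2}$ outlines.
An outline is \emph{trivial} if it has only one block, that is, if the top
cycle is a single vertex.

Two observations follow by induction on the tree.
\begin{enumerate}
  \item[(O1)] The part containing the output of a gate is found by evaluating
    the gate in the tournament on the parts.  So it depends only on the
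    outline.
  \item[(O2)] If some leaves carry vertices of a set $A$, and these beat all
    vertices outside $A$ which appear on leaves, then the output is in $A$.
    In particular, a gate which uses all its inputs returns a vertex of the
    top cycle.
\end{enumerate}
Our aim is the following gate.

\begin{proposition}\label{prop:select}
  Assign an index $f(O)\in[m]$ to each outline $O$ of lists of length $m$.
  There is a gate of depth $O(m^4)$, using all its inputs, which returns
  $x_{f(O)}$ whenever $\mathbf x$ has outline $O$ and $x_{f(O)}$ is in the
  top cycle of $\mathbf x$.
\end{proposition}

Iglesias, Ince, and Loh \cite{IIL} showed that voting trees can do arithmetic
in a cyclic triangle.  We will locate such a triangle inside an unknown
tournament, copy the outline into it, compute there, and use the result to
steer the output.

\subsection{Boolean gates}

In the next proof, the gates $d_i$ form the classical amendment procedure
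studied by Banks \cite{Banks}, and $c$ is the one-against-all tree of
\cite{IIL}.  We use the same letter for a gate and its output.

\begin{lemma}\label{lem:triangle}
  There are gates $a,b,c$ on $\mathbf x$, and a gate $\chi(x)$ with one
  further input $x$, all of depth $O(m)$, with the following properties
  whenever the outline of $\mathbf x$ is nontrivial.  The vertices $a,b,c$
  lie in three different blocks, and $a\to b\to c\to a$.  Furthermore,
  $\chi(x)\in\{b,c\}$ for every entry $x$ of $\mathbf x$, and
  $\chi(a)\ne\chi(c)$.
\end{lemma}

\begin{proof}
  Define $d_1=x_1$ and $d_i=x_id_1d_2\cdots d_{i-1}$, a gate of depth $i-1$.
  We claim that each $d_i$ equals or beats every earlier one.  Indeed, if
  $x_i$ beats all of $d_1,\dots,d_{i-1}$, then $d_i=x_i$.  Otherwise, the
  running winner becomes some $d_j$, and by induction it ends as $d_{i-1}$.
  This also shows that every entry equals or loses to some $d_i$.  Hence
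  \[
    \rho(x)=x\,d_md_{m-1}\cdots d_1
  \]
  returns $d_i$, where $i$ is the largest index such that $d_i$ equals or
  beats the entry $x$.  Put
  \[
    a=d_m,\qquad c=\prod_{i=1}^m(ax_i),\qquad b=\rho(c),\qquad
    \chi(x)=\rho(x)\,b\,c.
  \]

  By (O2), $a$ lies in a block $P$.  Let $A$ be the set of entries outside
  $P$ which beat $a$.  It is nonempty, $A\to P$, and each $ax_i$ lies in
  $A\cup P$.  So $c\in A$ by (O2).  As $c$ beats $a$, it is not one of the
  $d_i$.  Therefore $b\to c$, so $b\ne a$, and $a\to b$.  This triangle lies
  in the top cycle.  A module containing two vertices of a cyclic triangle
  contains the third, and $c\notin P$, so the three blocks are different.

  Finally, $\rho(x)b$ is either $b$ or a later member of the sequence
  $(d_i)$ which, by the definition of $b$, loses to $c$.  So $\chi(x)$ is
  $b$ or $c$.  We have $\chi(c)=bbc=b$ and $\chi(a)=abc=c$.
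\end{proof}

Regard $b$ as \emph{true} and $c$ as \emph{false}.  A match between two truth
values computes OR.  The gate $x\mapsto xabc$ computes NOT, since $babc=c$
and $cabc=b$.  Thus a Boolean formula of depth $t$, with binary AND and OR,
can be evaluated by a gate of depth $O(t+m)$.

\subsection{Reading}

Next, we recover the outline from truth values.  The idea is the one used to
distinguish the states of a finite automaton by experiments \cite{Moore}.

\begin{lemma}\label{lem:read}
  For every set $\mathcal S$ of nontrivial outlines, there is a gate of depth
  $O(m^2)$ which returns $b$ on the outlines in $\mathcal S$, and $c$ on all
  other nontrivial outlines.
\end{lemma}

\begin{proof}
  Consider a list with a nontrivial outline and top cycle $C$.  Call entries
  $u,v$ \emph{alike} if
  \[
    \chi(uw_1\cdots w_k)=\chi(vw_1\cdots w_k)
  \]
  for all $k\ge0$ and all entries $w_1,\dots,w_k$.  It suffices to check
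  $k\le m^2$, since a shortest distinguishing sequence never repeats the pair
  of running winners.

  We claim that two entries are alike exactly when they lie in the same part.
  Entries in the same part are alike by (O1), because $b$ and $c$ lie in
  different parts.  For the converse, note that being alike is an equivalence
  relation which is preserved under multiplication by any entry.  If $u,v$
  are alike and $u\to w\to v$, then $u=uw$ and $w=vw$ are alike.  So each
  equivalence class is a module.  No class contains $C$, as
  $\chi(a)\ne\chi(c)$, and hence each class meets at most one block.  If a
  class contained both $u\in C$ and $v\notin C$, then it would contain every
  $w\in C$ beaten by $u$, and so would meet two blocks.  This proves the
  claim.

  A \emph{query} is a gate $\chi(x_{i_1}\cdots x_{i_k})$ with
  $1\le k\le m^2+2$.  By (O1), its truth value depends only on the outline.
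  Conversely, the truth values of all queries determine whether $x_i$ and
  $x_j$ are alike, and whether $x_ix_j$ and $x_i$ are alike, so they
  determine the outline.  For distinct nontrivial outlines $O,O'$, we can
  therefore choose a query or negated query $q_{O,O'}$ which is true on $O$
  and false on $O'$.  The formula
  \[
    \bigvee_{O\in\mathcal S}\ \bigwedge_{O'\ne O}q_{O,O'}
  \]
  gives the required gate.  Its depth is $O(m^2)$ because there are at most
  $2^{m^2}$ outlines.
\end{proof}

\subsection{Writing}

It remains to move information out of the triangle.  We will use a third
observation, concerning the tournament on the parts.
\begin{enumerate}
  \item[(O3)] Let $R$ be a strong set of blocks, let $q\in R$, and let $p$ be
    a part which equals or loses to some member of $R$.  Then
    $pr_1\cdots r_m=q$ for some $r_1,\dots,r_m\in R$.
\end{enumerate}
To see this, let $r_1$ be that member, trace a shortest path from $q$ to
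$r_1$ in $R$ backwards, and then repeat $q$.  If $R$ is the set of all
blocks, then every part $p$ qualifies.

\begin{lemma}\label{lem:write}
  Assign a block $g(O)$ to each nontrivial outline $O$.  There is a gate of
  depth $O(m^4)$ whose output lies in $g(O)$ whenever the outline is $O$.
\end{lemma}

\begin{proof}
  A \emph{template} is a gate in which some leaves are blank, written $*$.
  Its \emph{range} on $O$ is the set of parts in which the output can lie,
  when each blank is filled independently with the gate $b$ or the gate $c$.
  It is \emph{full} on $O$ if its range contains every block.  For templates
  $F,G$, let $F\triangleleft G=FG\cdots G$, with $m$ copies of $G$, each
  having its own blanks.

  We first build a template of depth $O(m^2)$ which is full on one given
  nontrivial outline.  The range of $(*\,a)\,*$ consists of the blocks of
  $a,b,c$.  Suppose that the range $R$ of $F$ is a strong set of at least
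  three blocks, but not of all blocks.  By the maximality of blocks, the
  union of $R$ is not a module of the top cycle.  So some $x_i$, in a block
  outside $R$, beats one member of $R$ and loses to another.  The range of
  $x_i\triangleleft F$ contains the block of $x_i$, since all copies of $F$
  can be made to lose to $x_i$, and it contains $R$ by (O3).  It is therefore
  a strong set with exactly one more block.  After at most $m$ such steps,
  each adding $m$ to the depth, the template is full.

  We next merge two templates into one which is full whenever either of them
  is.  Apply the substitution
  \[
    (F,G)\longmapsto(G\triangleleft F,\ F\triangleleft G)
  \]
  $m$ times.  Suppose that $F$ is full on $O$.  Then $G\triangleleft F$ is
  full by (O3).  Also, the range of $F\triangleleft G$ contains every block
  $q$ which equals or beats a part $p$ in the range of $G$: make $F$ return
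  $q$, and make each copy of $G$ return $p$.  Every block has a path of
  length at most $m$ to every part, so after $m$ rounds both templates are
  full.  By symmetry, the same holds if $G$ was full at the start.  Either
  final template serves as the merger, and the depth has increased by at most
  $m^2$.

  Merge the templates for all nontrivial outlines along a balanced binary
  tree with at most $m^2$ levels.  The result has depth $O(m^4)$, and is full
  on every nontrivial outline.  For each $O$, fix a filling which puts the
  output in $g(O)$.  The truth value required at any one blank is now a
  function of the outline, so we can insert a gate from Lemma~\ref{lem:read}
  there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:select}]
  Whether $x_{f(O)}$ lies in the top cycle depends only on $O$, so we may
  assume that it always does.  Consider the gate
  \[
    \prod_{i=1}^m\bigl(x_i\,y_{i,1}\cdots y_{i,m}\bigr),
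  \]
  where the $y_{i,j}$ are gates from Lemma~\ref{lem:write}, specified as
  follows.  For a nontrivial outline $O$, fix a block $q$ which loses to the
  block of $x_{f(O)}$.  If $i=f(O)$, let every $y_{i,j}$ lie in $q$.  If
  $i\ne f(O)$, use (O3) to choose their blocks so that
  $x_iy_{i,1}\cdots y_{i,m}$ lies in $q$.  One factor then equals $x_{f(O)}$
  and beats all the others, so it wins.  On trivial outlines the gate is
  correct by (O2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
  Fix an outline $O$.  Every tree agrees, on the tournaments with outline
  $O$, with a tree whose labels lie in one part.  Indeed, apply induction to
  the two subtrees of the root.  If the two parts coincide, join the
  resulting trees, and otherwise keep the one whose part wins.  If the
  original tree uses every label, the final part is a block by (O2).  This
  proves necessity.

  Conversely, suppose that the trees $\Theta_O$ are given, with depth at most
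  $t$.  By replacing leaves $x$ with matches $xx$, we may assume that they
  are all labelings of the same perfect binary tree of depth $t$.  The label
  at a fixed leaf is then a function of $O$, and lies in the top cycle.
  Replace each leaf by the corresponding gate from
  Proposition~\ref{prop:select}, with input $(1,\dots,n)$.  The resulting
  tree computes $A$, uses every label, and has depth $t+O(n^4)$.

  Each $\Theta_O$ uses fewer than $n$ labels.  Combining the two directions,
  induction on the number of labels gives the depth bound $O(n^5)$.
\end{proof}

\section{Shallow trees}\label{sec:shallow}

To prove Theorem~\ref{thm:shallow}, we will apply
Proposition~\ref{prop:select} only to lists of length $O(\log n)$.  The final
tree will use every label, so if one vertex beats all others then it wins.
Throughout this section, we therefore assume that $n\ge3$ and that
$T\in\mathcal T_n$ has no such vertex.

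\subsection{Frames}

We need a short list which remains in the top cycle whatever vertices are
added to it.

\begin{definition}
  A \textbf{frame} is a list whose entries span a strong subtournament, and
  such that every vertex of $T$ loses to some entry.
\end{definition}

\begin{lemma}\label{lem:frame}
  There is a frame of length $m=2\lceil\log_2(n+1)\rceil$.  Moreover, suppose
  that a list $\mathbf z$ contains a frame, and that a list $\mathbf z'$
  contains $\mathbf z$.  Then the top cycle of $\mathbf z$ contains the frame
  and is contained in the top cycle of $\mathbf z'$, and vertices in
  different blocks of $\mathbf z$ lie in different blocks of $\mathbf z'$.
\end{lemma}

\begin{proof}
  Repeatedly choose a vertex of maximum out-degree in the remaining
  tournament, and delete it together with all vertices it beats.  This gives
  a set $D$ of at most $\log_2(n+1)$ vertices, such that every vertex equals
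  or loses to a member of $D$.  The last vertex chosen, say $d^*$, beats the
  other members.  Discard members other than $d^*$ for as long as the former
  property can be preserved.  For each remaining $d\ne d^*$, some vertex
  $y_d$ beats all of $D\setminus\{d\}$, and then $d^*\to d\to y_d\to d^*$.
  There is at least one such $d$, as $d^*$ does not beat all other vertices
  of $T$.  The union of these triangles is a frame, which we pad to length
  $m$ by repetition.

  In any list containing a frame, each entry of the frame has a path to every
  entry, and so lies in the top cycle.  Thus the top cycle $C$ of $\mathbf z$
  is itself a frame, and lies in the top cycle of $\mathbf z'$.  A block $M$
  of $\mathbf z'$ cannot contain $C$, since some vertex beats all of $M$.  So
  $M\cap C$ is empty or a proper module of $T[C]$, and meets at most one
  block of $\mathbf z$.
\end{proof}

\begin{lemma}\label{lem:control}
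  Let $\mathbf z$ be a list of length $O(\log n)$ containing a frame, and
  represent truth values by the vertices $b,c$ which Lemma~\ref{lem:triangle}
  computes from $\mathbf z$.  The following tasks can be performed by gates
  which take $\mathbf z$ among their inputs and do not depend on $T$.
  \begin{enumerate}
    \item[(a)] Given a vertex $y$, return the truth value of a prescribed
      property of the outline of $(\mathbf z,y)$, in depth $O(\log^4n)$.
    \item[(b)] Evaluate a prescribed Boolean formula of depth $t$, in depth
      $O(t+\log n)$.
    \item[(c)] Given vertices $h,y_1,\dots,y_N$ and truth values
      $\beta_1,\dots,\beta_N$, of which only $\beta_i$ is true, return $y_i$,
      provided that $y_i$ is in the top cycle of $(\mathbf z,h,y_i)$.  The
      depth is $O(\log^4n\,\log N)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:frame}, $b$ and $c$ lie in different blocks of every list
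  containing $\mathbf z$.  For (a), use Proposition~\ref{prop:select} to
  select one of the last two entries of $(\mathbf z,y,b,c)$.  This list spans
  the same vertices as $(\mathbf z,y)$, so its outline determines the
  property.  Part (b) was observed after Lemma~\ref{lem:triangle}.

  For (c), apply Proposition~\ref{prop:select} to
  $(\mathbf z,h,y,y',b,\beta)$, selecting $y$ if $\beta$ and $b$ are in the
  same part, and $y'$ otherwise.  Arrange copies of this gate in a balanced
  binary tree over $y_1,\dots,y_N$.  At each node, let $y$ and $y'$ come from
  the left and right subtrees, and let $\beta$ be the OR of the truth values
  in the left subtree.  At every node above $y_i$, Lemma~\ref{lem:frame}
  places $y_i$ in the top cycle, whichever vertex arrives from the other
  side.  So $y_i$ reaches the root.
\end{proof}

When the helper $h$ is not needed, we let it be the first entry of
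$\mathbf z$.

\begin{lemma}\label{lem:findframe}
  There are $m$ voting trees of depth $O(\log^6n)$, not depending on $T$,
  whose outputs form a frame.
\end{lemma}

\begin{proof}
  Let $\mathbf d,\mathbf d'$ be lists of length $m$, at least one of which is
  a frame, and put $\mathbf z=(\mathbf d,\mathbf d')$.  We claim that
  $\mathbf d$ is a frame if and only if, for every $v\in[n]$, the outline of
  $(\mathbf z,v)$ has the following property:
  \begin{quote}
    the parts met by $\mathbf d$ form a strong tournament with more than one
    vertex, and one of them beats the part of $v$.
  \end{quote}
  If $\mathbf d$ is a frame, then the parts it meets form a strong
  tournament, and there is more than one by Lemma~\ref{lem:frame}.  If $v$
  lies in one of these parts, then another of them beats it.  If not, we use
  the part of an entry which beats $v$.  Conversely, the property implies
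  that $v$ loses to an entry of $\mathbf d$.  It also implies that
  $\mathbf d$ spans a strong subtournament, since paths and cycles of parts
  lift to paths between any prescribed entries in their first and last parts.

  By Lemma~\ref{lem:control}, we can therefore test whether $\mathbf d$ is a
  frame, and return $\mathbf d$ if it is and $\mathbf d'$ if it is not, using
  one gate of depth $O(\log^4n)$ for each entry.  Apply this operation along
  a balanced binary tree whose leaves are all $n^m$ lists of $m$ labels.
  Every node with a frame below it returns a frame, and there are
  $O(\log^2n)$ levels.
\end{proof}

\subsection{Approximate blocks}

Fix the frame $\mathbf d=(d_1,\dots,d_m)$ produced by
Lemma~\ref{lem:findframe}.  For a vertex $x$, let $J(x)$ be the set of
indices $j$ such that $d_j$ beats $x$ and lies in a different part of
$(\mathbf d,x)$ from $x$.  As in the preceding proof, $J(x)$ is nonempty.
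Let $B$ be the set of vertices which lose to every $d_j$.  Then $x\in B$
exactly when $J(x)=[m]$.  A vertex outside $B$ equals or beats some $d_j$, so
it lies in the top cycle of every list containing both it and $\mathbf d$.

We now truncate the experiments of Lemma~\ref{lem:read}.  Write $u\sim_kv$ if
\[
  J(uw_1\cdots w_i)=J(vw_1\cdots w_i)
  \quad\text{for all $0\le i\le k$ and all $w_1,\dots,w_i\in[n]$.}
\]
Each of these equivalence relations refines the previous one.  For a class
$P$ of $\sim_{k+1}$, let $P^+$ be the class of $\sim_k$ which contains it.
Put $\tau=\varepsilon n/8$ and $\ell=\lceil8/\varepsilon\rceil$.

\begin{lemma}\label{lem:approx}
  For every $k\ge0$ and every class $P$ of $\sim_{k+1}$, each vertex outside
  $P^+$ beats all of $P$ or none of it.  Moreover, for some $0\le k<\ell$,
  every class $P$ of $\sim_{k+1}$ satisfies
  \begin{equation}\label{eq:stable}
    |P|\le\tau\quad\text{or}\quad|P^+\setminus P|\le\tau.
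  \end{equation}
  For any such $k$, the classes of $\sim_{k+1}$ satisfy the hypothesis of
  Lemma~\ref{lem:choice}.
\end{lemma}

\begin{proof}
  If $u,v\in P$ and $u\to w\to v$, then $u=uw\sim_kvw=w$, so $w\in P^+$.
  This proves the first claim.

  Let $\Phi_k$ be the sum of $\min\{|Q|,\tau\}$ over the classes $Q$ of
  $\sim_k$.  Then $0<\Phi_k\le n$, and splitting a class cannot decrease its
  contribution.  If \eqref{eq:stable} fails for $P$, the contribution of
  $P^+$ rises from $\tau$ to at least $2\tau$, so
  $\Phi_{k+1}\ge\Phi_k+\tau$.  Since $\ell\tau\ge n$, this cannot happen for
  all $k<\ell$.

  For the last claim, suppose that $|P|>n/3$.  Then $|P|>\tau$, so
  $Z=P^+\setminus P$ has size at most $\tau$.  If $P'$ is a class outside
  $P^+$, then the first claim, applied to both $P$ and $P'$, shows that
  $P'\to P$ or $P\to P'$.  This defines $X$ and $Y$.  For $v\in P$ and
  $j\in J(v)$, the vertex $d_j$ beats all of $P$.  It lies outside $P^+$
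  because $j\notin J(d_j)$, so $X$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shallow}]
  Fix $\varepsilon$ and use induction on $n$, starting from a leaf $\Gamma_1$
  and a single match $\Gamma_2$.  We first specify the winner, then bound its
  out-degree, and finally build the tree.

  Take the least $k$ for which \eqref{eq:stable} holds for all classes, and
  define $e,L,U$ using the classes of $\sim_{k+1}$.  Let $v$ be the least
  vertex which satisfies the conclusion of Lemma~\ref{lem:choice} and
  maximizes $e$ within its class $P$.  Such a vertex exists, since passing to
  a member of the same class with larger $e$ preserves the conclusion.  Put
  $S=P$ if $|P|>\tau$, and $S=\{v\}$ otherwise.  When $|P|\le3n/4$, let $y$
  be the winner of $\Gamma_{|S|}$ on the members of $S$, listed in increasing
  order.  The output is specified by the first case which applies.
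  \begin{enumerate}
    \item If $|P|>3n/4$, return $d_j$, where $j=\min J(v)$.
    \item If $v\in B$ and $v$ beats no vertex outside $B$, return $d_1$.
    \item Otherwise, return $y$.
  \end{enumerate}

  \emph{The out-degree.}  Write $g=\max\{(n-1)/2,(3\Delta+1)/4\}$.  In
  case~1, the output beats all of $P$, and $|P|>3n/4\ge g$.  So assume that
  $|P|\le3n/4$.  We claim that
  \begin{equation}\label{eq:loss}
    \deg y\ge g-2\tau-\varepsilon|P|\ge g-\varepsilon n.
  \end{equation}
  If $|P|\le\tau$, then $y=v$.  If $|P|>\tau$, then $e(y)\ge e(v)-\tau$ by
  Lemma~\ref{lem:approx}, and $y$ beats at least $(|P|-1)/2-\varepsilon|P|$
  members of $P$ by induction.  In both cases,
  \[
    \deg y\ge L(v)-\tfrac12-\tau-\varepsilon|P|.
  \]
  As $L(v)\ge n/2-\tau$, this proves \eqref{eq:loss} for the first term of
  $g$.  Let $u$ have out-degree $\Delta$.  If $u\notin P$, it also proves it
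  for the second term, since
  $L(v)\ge\frac34U(u)-\tau\ge\frac34(\Delta+1)-\tau$.  Suppose then that
  $u\in P$, so that $\Delta\le e(v)+\Delta(T[P])$.  If $|P|=1$ or
  $|P|\le\tau$, then $\deg y\ge\Delta-\tau$, which suffices.  Otherwise,
  induction gives
  \[
    \deg y\ge e(v)-\tau+\tfrac14\bigl(3\Delta(T[P])+1\bigr)-\varepsilon|P|
    \ge\tfrac14(3\Delta+1)-\tau-\varepsilon|P|.
  \]
  This proves \eqref{eq:loss}, and settles case~3.

  If $v\in B$, then $B$ is a class of $\sim_0$, and $P$ is contained in a
  class of $\sim_1$ inside it.  By Lemma~\ref{lem:approx}, all members of $P$
  then beat the same vertices outside $B$.  So in case~2 we have
  $\deg y<|B|\le\deg d_1$, and \eqref{eq:loss} settles this case as well.

  \emph{The tree.}  In case~3, define a helper $h\notin B$ as follows.  If
  $v\notin B$, put $h=v$; here $P$ is disjoint from $B$.  If $v\in B$, let $h$
  be the least vertex outside $B$ which $v$ beats; here every member of $P$
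  beats $h$.  Either way, each $x\in P$ lies in the top cycle of
  $(\mathbf d,h,x)$.

  Apply Lemma~\ref{lem:control} with $\mathbf z=\mathbf d$.  Part (a) gives
  the truth values of the statements $j\in J(w_0w_1\cdots w_i)$, for all $j$,
  all $i\le\ell+1$, and all labels $w_0,\dots,w_i$.  From these, formulas of
  depth $O(\ell\log n)$ decide whether $x\in B$, whether $x\sim_ix'$, and
  whether $xx'\sim_ix$, for all $x,x'\in[n]$ and $i\le\ell$.  When
  $x\not\sim_ix'$, the last statement says precisely that $x\to x'$.

  These data determine $k$, $v$, $S$, the case which applies, and the index
  $j$ or label $h$.  They do so through a bounded number of rounds of
  counting vertices, adding and comparing integers of $O(\log n)$ bits, and
  quantifying over vertices or indices.  Counting and arithmetic have
  formulas of depth $O(\log^2n)$, by binary addition along a balanced tree,
  and a quantifier over $N$ values costs depth $\lceil\log_2N\rceil$.  Hence
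  a further depth $O(\log^2n+\log\ell)$ gives the truth value of every
  statement needed below, such as ``$h=x$'', ``$|S|=t$'', and ``$x$ is the
  $i$th smallest member of $S$''.

  Now use Lemma~\ref{lem:control}(c) three times.  First select $h$ from the
  labels $1,\dots,n$.  Next, with $h$ as helper, select the $i$th smallest
  member $y_i$ of $S$, for all $i\le3n/4$ in parallel.  Finally, again with
  $h$ as helper, select the specified output from
  \[
    d_1,\dots,d_m,\qquad \Gamma_t(y_1,\dots,y_t)\quad(1\le t\le3n/4).
  \]
  Some of these trees return unspecified vertices, namely $y_i$ for $i>|S|$,
  and $h$ and all the $y_i$ in cases 1 and 2.  This does no harm.  In case~3
  we select $t=|S|$, and in cases 1 and 2 we select an entry of the frame,
  which lies in the top cycle whatever the helper is.

  The resulting tree $\Gamma_n$ uses every label.  Its depth exceeds the
  greatest depth of a tree $\Gamma_t$ with $t\le3n/4$ by
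  $O(\log^6n+\varepsilon^{-1}\log n)$.  The recursion has $O(\log n)$ levels,
  and the theorem follows.
\end{proof}

\section{Concluding Remarks}

Proposition~\ref{prop:select} also applies to the perfect manipulator
tournaments of \cite{IIL}, whose vertices are partitioned into nonempty sets
with $\{\alpha\}\to V_1\to V_2\to\{\alpha\}$.  A module meeting two of these
sets contains the third, and hence everything, so the three sets are the
blocks.  For $n\ge4$, a tree which selects from a largest block never returns
$\alpha$.  This extends the manipulation theorem of \cite{IIL} from powers of
two to all $n\ge4$.

The optimal performance guarantee and the optimal asymptotic ratio are now
determined, but the least size of a tree which approaches them is not.  Our
trees have quasi-polynomial size.  We do not know whether a deterministic
voting tree of polynomial size can have a linear performance guarantee.

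\end{document}
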